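\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CC{{\mathcal C}}
\def\e{\varepsilon}
\def\L{\Lambda}
\def\l{\lambda}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Bernstein's problem for arbitrary measures and lattice norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize density of polynomials in $L^p(\mu)$, $0<p<\infty$, for an arbitrary positive measure with finite moments. The criterion involves one real sequence and the masses of short intervals around its points. It is a case of a theorem for all monotone quasi-norms, which also contains the criterion of de Branges and Poltoratski for the weighted uniform norm. The exponent governing the length of the intervals is shown to be optimal.
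\end{abstract}

\maketitle

\section{\bf Introduction}

A \emph{weight} is a lower semi-continuous function $W:\R\to[1,\infty]$ that grows faster than every power of $|x|$. The space $C_W$ consists of the continuous $f$ with $f/W\to0$ at infinity, with the semi-norm $\|f\|_W=\sup|f|/W$. Bernstein \cite{Be} asked when polynomials are dense in $C_W$. The same question can be put for $L^p(\mu)$, where $\mu$ is a positive measure with finite moments. For $p=2$ it includes the determinacy question in the Hamburger moment problem.

The known general criteria are of two kinds. Those of the first kind estimate all polynomials of the unit ball at once. They go back to M.~Riesz, Akhiezer, Mergelyan and Pollard \cite{Ko,Me} and were carried over to $L^p$ by Levin \cite{Le}. Those of the second kind detect non-density by a single test object. In de Branges' theorem \cite{dB}, extended to semi-continuous weights by Sodin and Yuditskii \cite{SY}, this is an entire function. In Poltoratski's theorem \cite{P1} it is a real sequence $\{\l_n\}$ with $\sum W(\l_n)e^{p_n}<\infty$, where the numbers $p_n$ are computed explicitly from the sequence.

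In $L^p$ the second approach has been less complete. Borichev and Sodin \cite{BS1} obtained a test in terms of point masses when $\mu$ is discrete and $\sum_{t\in\supp\mu}(1+|t|)^{-a}<\infty$ for some $a$; see also \cite{P1}. Bakan \cite{Ba2} showed that this form of de Branges' theorem fails for denser supports. General measures are treated in \cite{P1} through Bakan's representation theorem \cite{Ba1}. That route requires one to go through all weights $W\in L^p(\mu)$ and to find a new sequence for each. To our knowledge, no test by one sequence has been available for general $\mu$.

We prove such a test here. For $1<p<\infty$ and $\frac1p+\frac1q=1$, polynomials fail to be dense in $L^p(\mu)$ exactly when some balanced sequence of zero density satisfies
$$\sum_n \mu(I_n)^{1-q}e^{qp_n}<\infty .$$
Here $I_n$ is centered at $\l_n$ and has radius $\delta_n/(3\sqrt{1+\l_n^2})$, and $\delta_n$ is the distance from $\l_n$ to its nearest neighbor. The main result, Theorem \ref{main}, covers every monotone quasi-norm, including $L^p$ with $p\le1$ and the norm of $C_W$.

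Replacing point masses by masses of intervals is an idea from Poltoratski's formula for the exponential type of a measure of finite type \cite{P2}. There the intervals have length proportional to $\delta_n$. For polynomials that choice gives a false statement, and so does $\delta_n(1+\l_n^2)^{-s/2}$ for every $s<1$ (Theorem \ref{sharp}).

The proof uses the uniform theorem as an ingredient. The new step is to construct one discrete weight from an arbitrary norm, by means of polynomials that have the same norm between any two consecutive zeros. For the uniform norm this is Chebyshev alternation, whose use in Bernstein's problem we take from \cite{SY}. Like its predecessors, our criterion is not an integral test.

\medskip\noindent The paper is arranged as follows.
\begin{itemize}
\item[\bf\ref{prelim}:] Lattice norms, Cauchy integrals, characteristic sequences
\item[\bf\ref{results}:] The uniform theorem and the new results
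\item[\bf\ref{eval}:] Point evaluations and the case of finite index
\item[\bf\ref{moving}:] Stability of characteristic sequences
\item[\bf\ref{alt}:] Alternating polynomials
\item[\bf\ref{discr}:] Construction of the test sequence
\item[\bf\ref{proofs}:] Main proofs
\item[\bf\ref{examples}:] The moment problem, a random weight, and sharpness
\end{itemize}

\section{\bf Preliminaries}\label{prelim}

\subsection{Lattice norms}
Put $\jb x=\sqrt{1+|x|^2}$. Let $\CC$ be the space of continuous complex functions on $\R$ of at most polynomial growth. A \emph{lattice norm} is a map $\|\cdot\|:\CC\to[0,\infty)$ such that, for some $r\in(0,1]$,
$$\|af\|=|a|\,\|f\|,\qquad |f|\le|g|\Rightarrow\|f\|\le\|g\|,\qquad \|f+g\|^r\le\|f\|^r+\|g\|^r .$$
It may vanish on non-zero functions. Examples are the norms of $C_W$ and $L^p(\mu)$; in both spaces $\CC$ is dense. By the Aoki--Rolewicz theorem, every monotone quasi-norm on $\CC$ is equivalent to a lattice norm. Density of polynomials will mean density in $\CC$.

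If $f=0$ on $[-R,R]$, then $\|f\|\le\|xf\|/R$. Hence compactly supported functions are dense. For $m\in\Z$ we put $\|f\|_m=\|f\jb x^{-m}\|$, which is again a lattice norm.

The \emph{support} $S$ of the norm is the set of points each of whose neighborhoods supports a function of positive norm. A partition of unity shows that $\|f\|=0$ if and only if $f=0$ on $S$. If $S$ is finite, polynomials are dense. The norm is \emph{degenerate} if $S$ has no finite accumulation point.

The \emph{size} of a compact interval $E$ is
$$\kappa(E)=\inf\{\|g\|:\ g\in\CC,\ g\ge\chi_E\}.$$
It equals $\mu(E)^{1/p}$ for $L^p(\mu)$ and $1/\min_EW$ for $C_W$. Clearly
\begin{equation}\label{K1}
\kappa(E)\min_E|f|\le\|f\|.
\end{equation}
In particular, for intervals $E\ni x$ of bounded length,
\begin{equation}\label{K2}
\kappa(E)\le C_N\jb x^{-N}\quad\text{for every }N.
\end{equation}
If $|f|\le\e$ outside a locally finite union of compact intervals $E_j$, then
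\begin{equation}\label{K3}
\|f\|^r\le\e^r\|1\|^r+\sum_j\big(\kappa(E_j)\max_{E_j}|f|\big)^r .
\end{equation}
Indeed, if $g_j\ge\chi_{E_j}$, then $|f|\le\e+|xf|/R+\sum g_j\max_{E_j}|f|$, the sum being over the $E_j$ that meet $[-R,R]$. Take norms, minimize over $g_j$, and let $R\to\infty$.

\subsection{Cauchy integrals and a classical estimate}
For a finite measure $\nu$ write $\hat\nu(z)=\int(z-x)^{-1}d\nu(x)$. If $\nu$ annihilates polynomials, then $P\hat\nu=\widehat{P\nu}$ for every polynomial $P$, because $(P(z)-P(x))/(z-x)$ is a polynomial in $x$.

Suppose that $\Phi\ge1$ and $\int\jb t^{-2}\log\Phi(t)\,dt<\infty$. Then all polynomials with $|P|\le\Phi$ a.e.\ on $\R$ satisfy
\begin{equation}\label{Riesz}
|P(z)|\le C_\e e^{\e|z|}\quad\text{for every }\e>0,
\end{equation}
with $C_\e$ independent of $P$ (M.~Riesz, Akhiezer; see \cite[Ch.~VI]{Ko}). Indeed, in each half-plane $\log^+|P|$ is at most the Poisson integral of $\log\Phi$. Its mean over $|z|<2R$ is therefore at most $CR\int(R^2+t^2)^{-1}\log\Phi\,dt=o(R)$, and it is subharmonic.

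\subsection{Characteristic sequences and windows}
Let $\L=\{\l_n\}$ be an infinite sequence of distinct real points without finite accumulation points. We call it \emph{admissible} if it has zero density, $\#(\L\cap[-R,R])=o(R)$, and is balanced, which means that $\lim_{R\to\infty}\sum_{|\l_n|<R}\l_n/\jb{\l_n}^2$ exists. Its \emph{characteristic sequence} \cite{P1} is defined by
$$e^{p_n}=\jb{\l_n}\lim_{R\to\infty}\prod_{k\ne n,\ |\l_k|<R}\frac{\jb{\l_k}}{|\l_k-\l_n|}.$$
In \cite{P1} the truncation is by index. At zero density this makes no difference, since the two truncations differ by $o(R)$ terms of size $O(1/R)$. Note that $\sum\jb{\l_n}^{-2}<\infty$.

By Lindel\"of's theorem \cite[\S2.10]{Bo}, $\L$ is admissible if and only if it is the zero set of an entire function $F$ of zero exponential type with simple zeros. In that case
\begin{equation}\label{prod}
\frac{F(z)}{F(i)}=\lim_{R\to\infty}\prod_{|\l_k|<R}\frac{z-\l_k}{i-\l_k},\qquad e^{p_n}=\frac{|F(i)|}{|F'(\l_n)|}.
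\end{equation}
If also $\sum e^{p_n}\jb{\l_n}^N<\infty$ for all $N$, then for every polynomial $P$
\begin{equation}\label{Lagr}
\frac{P(z)}{F(z)}=\sum_n\frac{P(\l_n)}{F'(\l_n)(z-\l_n)} .
\end{equation}
The reason is that the difference of the two sides is entire of zero type and tends to $0$ along $i\R$.

For $s\ge0$ we define the \emph{windows} of $\L$ by
$$I_n^s=\Big\{x:\ |x-\l_n|\le\frac{\delta_n}{3\jb{\l_n}^s}\Big\},\qquad \delta_n=\dist(\l_n,\L\setminus\{\l_n\}),\qquad I_n=I^1_n .$$
They are disjoint. Since $\delta_n\le C\jb{\l_n}$, their lengths are bounded when $s\ge1$. Passing to a subsequence of $\L$ can only enlarge them.

\section{\bf Weighted polynomial approximation}\label{results}

\subsection{The uniform case}
We shall use the following theorem. By \eqref{prod} it is equivalent to the theorem of \cite{dB,SY}.

\begin{theorem}[\cite{P1}]\label{unif}
Let $W$ be a weight. Polynomials are not dense in $C_W$ if and only if $\sum W(\l_n)e^{p_n}<\infty$ for some admissible $\L$.
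\end{theorem}

\subsection{Main result}

\begin{theorem}\label{main}
Let $\|\cdot\|$ be a lattice norm and let $s\ge1$. Polynomials are not dense if and only if there are an admissible sequence $\L$ and a constant $C$ such that
\begin{equation}\label{cond}
\sum_n e^{p_n}\min_{I_n^s}|f|\le C\|f\|\qquad\text{for all }f\in\CC .
\end{equation}
\end{theorem}

In the classical spaces \eqref{cond} is a numerical condition.

\begin{corollary}\label{Lp}
Let $s\ge1$, let $\mu$ be any positive measure with finite moments, and let $W$ be any weight.

\noindent{\rm I)} For $1<p<\infty$ and $q=p/(p-1)$, polynomials are not dense in $L^p(\mu)$ if and only if some admissible $\L$ satisfies
$$\sum\mu(I_n^s)^{1-q}e^{qp_n}<\infty .$$

\noindent{\rm II)} For $0<p\le1$, polynomials are not dense in $L^p(\mu)$ if and only if some admissible $\L$ satisfies $e^{p_n}=O(\mu(I_n^s)^{1/p})$.

\noindent{\rm III)} Polynomials are not dense in $C_W$ if and only if some admissible $\L$ satisfies $\sum e^{p_n}\min_{I_n^s}W<\infty$.
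\end{corollary}

Part III and Lemma \ref{move} below give back Theorem \ref{unif}. The range of $s$ cannot be extended.

\begin{theorem}\label{sharp}
Let $0\le s<1$ and $0<p<\infty$. There is a measure $\mu$ with finite moments and non-discrete support such that polynomials are dense in $L^p(\mu)$, although $\sum e^{p_n}\mu(I_n^s)^{-1/p}<\infty$ for some admissible $\L$.
\end{theorem}

For non-degenerate norms there are further forms of the criterion, two of which involve no windows. A \emph{gap} of a real function $T$ is a component of $\R\setminus\{T=0\}$. A real polynomial $T$ is \emph{alternating} if its zeros are real and simple and $\|T\chi_\Delta\|=1$ for every gap $\Delta$, the two unbounded ones included. By Lemma \ref{exist}, such polynomials exist in every degree when $S$ is infinite.

\begin{theorem}\label{nondeg}
Let $\|\cdot\|$ be a non-degenerate lattice norm, and let $T_n$ be any alternating polynomial of degree $n$. The following are equivalent.
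\begin{itemize}
\item[(a)] Polynomials are not dense.
\item[(b)] For some (equivalently, every) $N\in\Z$ there is an admissible $\L$ with $e^{p_n}\le C\jb{\l_n}^N\kappa(I_n)$ for all $n$.
\item[(c)] There is a real entire function $F$ of zero exponential type with infinitely many zeros, all real and simple, such that $\|F\chi_\Delta\|\ge1$ for every bounded gap $\Delta$ of $F$.
\item[(d)] $\liminf|T_n(i)|<\infty$ (equivalently, $\sup|T_n(i)|<\infty$).
\end{itemize}
\end{theorem}

Theorem \ref{sharp} is proved in Section \ref{sharpness}, and the other statements in Section \ref{proofs}.

\section{\bf Lemmas and proofs}

\subsection{Point evaluations}\label{eval}
For $m\in\Z$ consider the property
$$(B_m)\qquad |P(i)|\le C\|P\|_m\quad\text{for all polynomials }P.$$
It implies $(B_{m-1})$. The next lemma is the argument of M.~Riesz and Mergelyan.

\begin{lemma}\label{Merg}
Polynomials are not dense for $\|\cdot\|_m$ if and only if $(B_{m+1})$ holds.
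\end{lemma}

\begin{proof}
We may take $m=0$. Let $Y$ be the closure of the polynomials. The functions $P/(x-i)$ with $P(i)=1$ are exactly the differences between $1/(x-i)$ and polynomials. So $(B_1)$ fails if and only if $1/(x-i)\in Y$. In that case $Y$ is invariant under division by $x-i$, and, by conjugation, under division by $x+i$. By the Stone--Weierstrass theorem $Y$ then contains all compactly supported functions, so $Y=\CC$.
\end{proof}

We first treat the case when a power of $\jb x$ changes the answer. It corresponds to the finite index of determinacy of \cite{BD}, and the argument follows de Branges \cite{dB}.

\begin{lemma}\label{index}
Suppose that polynomials are dense for $\|\cdot\|_m$ but not for $\|\cdot\|_{m-1}$. Then the norm is degenerate, and some admissible $\L$ satisfies
$$\sum e^{p_n}|f(\l_n)|\le C\|f\|_{m-1},\qquad f\in\CC .$$
\end{lemma}

\begin{proof}
We may take $m=1$. By $(B_1)$ and density, $P\mapsto P(i)$ extends to a functional on $\CC$ bounded for $\|\cdot\|_1$. On compactly supported functions it is given by a finite measure $\sigma$. By monotonicity $\int|f|\,d|\sigma|\le C\|f\|_1$, so $\sigma$ represents it on all of $\CC$. The measure $\nu=(x-i)\sigma$ annihilates polynomials, and
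\begin{equation}\label{nu}
\hat\nu(i)=-1,\qquad \int|f|\,d|\nu|\le C\|f\| .
\end{equation}

From $P\hat\nu=\widehat{P\nu}$ we get $|P(t+i)|\le C\jb t\|P\|_1/|\hat\nu(t+i)|$ for real $t$. The function $\hat\nu$ is bounded and not identically zero in $\Im z\ge1$, so $\jb t^{-2}\log|\hat\nu(t+i)|$ is integrable. By \eqref{Riesz}, $|P(z)|\le C_\e e^{\e|z|}\|P\|_1$.

Let $g\in\CC$ and choose polynomials with $\|P_j-g\|_1\to0$. They converge locally uniformly to an entire function $E_g$ of zero type, and $E_g\hat\nu=\widehat{g\nu}$ off $\R$. Also $\|\phi(g-E_g)\|_1=0$ for each compactly supported $\phi$, so $E_g=g$ on $S$. If $S$ had a finite accumulation point, a function $g$ vanishing near it, but not on all of $S$, would violate the uniqueness theorem. Thus $S$ is discrete.

The set $\L=\supp\nu\subset S$ is infinite, because $\nu\neq0$ annihilates polynomials. Take $g$ equal to $1$ at some $\l\in\L$ and to $0$ on the rest of $S$. Then $E_g\hat\nu=\nu(\{\l\})/(z-\l)$. Hence $F=1/\hat\nu$ is entire of zero type. Its zeros are the poles of $\hat\nu$, so they are simple and form the set $\L$. By \eqref{prod}, $\L$ is admissible and $|\nu(\{\l_n\})|=1/|F'(\l_n)|=e^{p_n}$. Now use \eqref{nu}.
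\end{proof}

Consequently, for a non-degenerate norm, polynomials are dense either for all of the norms $\|\cdot\|_m$, $m\in\Z$, or for none.

\subsection{Moving the points}\label{moving}

\begin{lemma}\label{move}
Let $\L$ be admissible and let $x_n\in I_n$ for all $n$. Then $\{x_n\}$ is admissible, and its characteristic sequence satisfies $|p_n'-p_n|\le C$, where $C$ depends only on $\L$.
\end{lemma}

\begin{proof}
Put $e_k=x_k-\l_k$. The $e_k$ are bounded, so $\{x_k\}$ is admissible. The intervals $|x-\l_k|<\delta_k/2$ are disjoint, and $\jb x\le C\jb{\l_k}$ on each. Therefore
$$\sum\frac{|e_k|}{\jb{\l_k}}\le\sum\frac{\delta_k}{\jb{\l_k}^2}\le C\int\frac{dx}{\jb x^2},$$
and $\sum|\log(\jb{x_k}/\jb{\l_k})|\le C$. It remains to bound, uniformly in $n$, the principal value of
$$\sum_{k\ne n}\log(1+u_k),\qquad u_k=\frac{e_k-e_n}{\l_k-\l_n},\qquad |u_k|\le\frac1{3\jb{\l_k}}+\frac1{3\jb{\l_n}}\le\frac23 .$$

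Let $L=\jb{\l_n}$. There are $O(L)$ indices with $|\l_k|<2L$, and $|u_k|\le C/L$ for each of them. If $\jb{\l_k}\ge L/2$ this is the last inequality above; otherwise $|\l_k-\l_n|\ge L/2$. For $|\l_k|\ge2L$,
$$\log(1+u_k)=-\frac{e_n}{\l_k}+O\Big(\frac{|e_k|}{|\l_k|}+\frac L{\l_k^2}\Big).$$
The sums of the first terms over $2L\le|\l_k|<R$ are bounded because $\L$ is balanced. The error terms have a bounded sum because $\sum_{|\l_k|\ge2L}\l_k^{-2}\le C/L$.
\end{proof}

\begin{lemma}\label{suff}
Let $\L$ be admissible and $s\ge1$. If \eqref{cond} holds, polynomials are not dense. If $e^{p_n}\le C\jb{\l_n}^N\kappa(I_n^s)$ for some $N\in\Z$, then \eqref{cond} holds for the norm $\|\cdot\|_{-N-2}$.
\end{lemma}

\begin{proof}
Taking $f=\jb x^k$ in \eqref{cond} gives $\sum e^{p_n}\jb{\l_n}^k<\infty$ for all $k$. Given a polynomial $P$, let $x_n$ minimize $|P(x)|/\jb x$ on $I_n^s$. By Lemma \ref{move} we may apply \eqref{Lagr} to $\{x_n\}$, and
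$$|P(i)|\le\sum e^{p'_n}|P(x_n)|/\jb{x_n}\le C\|P\|_1 .$$
Lemma \ref{Merg} gives the first claim. The second follows from \eqref{K1} applied to $f\jb x^{N+2}$, since $\sum\jb{\l_n}^{-2}<\infty$.
\end{proof}

\subsection{Alternating polynomials}\label{alt}
In this subsection and the next, $S$ is infinite.

\begin{lemma}\label{exist}
There is an alternating polynomial of every degree $n\ge1$.
\end{lemma}

\begin{proof}
Let $u=(u_0,\dots,u_n)$ lie in the simplex $u_k\ge0$, $\sum u_k=1$. Put $\theta_k=-\frac\pi2+\pi\sum_{j<k}u_j$ for $0\le k\le n+1$, and
$$P_u(x)=\prod_{k=1}^n(x\cos\theta_k-\sin\theta_k).$$
For $0\le k\le n$ let $f_{k,u}$ equal $P_u$ where $\theta_k<\arctan x<\theta_{k+1}$ and $0$ elsewhere. With $x=\tan\theta$,
$$\jb x^{-n-1}f_{k,u}(x)=\chi_{(\theta_k,\theta_{k+1})}(\theta)\cos\theta\prod_{j=1}^n\sin(\theta-\theta_j).$$
The right side is jointly continuous in $u$ and $\theta\in[-\frac\pi2,\frac\pi2]$. Hence $m_k(u)=\|f_{k,u}\|$ is continuous in $u$. It vanishes when $u_k=0$, and $\sum m_k^r\ge\|P_u\|^r>0$.

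The map $u\mapsto(m_k/\sum_j m_j)_{k=0}^n$ thus takes each face of the simplex into itself. By a standard consequence of Brouwer's theorem, it is onto. At a preimage of the barycenter the $m_k$ are equal and positive, so all $u_k>0$, and $P_u/m_0$ is alternating.
\end{proof}

Let $T$ be any real polynomial of degree $n$ with simple real zeros. Choose one point $\l_k$ in each of its $n+1$ gaps and put $G=\prod(z-\l_k)$. Then $T/G=\sum\sigma_k/(z-\l_k)$, where the residues $\sigma_k=T(\l_k)/G'(\l_k)$ all have the same sign. Taking imaginary parts at $iy$, we get
\begin{equation}\label{inter}
y\sum_k\frac{|T(\l_k)|}{|G'(\l_k)|\jb{\l_k}^2}\le\Big|\frac{T(iy)}{G(iy)}\Big|,\qquad 0<y\le1 .
\end{equation}
For $y=1$ the left side is at least $|(T/G)'(i)|$. Hence
\begin{equation}\label{logder}
|T'(i)/T(i)-G'(i)/G(i)|\le1 .
\end{equation}
Put $\Sigma(T)=\sum_{T(t)=0}\jb t^{-2}=|\Im(T'(i)/T(i))|$. The point of a closed gap nearest to the origin is a zero of $T$, except for at most one gap. So
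\begin{equation}\label{count}
\sum_\Delta\jb{\dist(0,\Delta)}^{-2}\le1+2\Sigma(T).
\end{equation}

\begin{lemma}\label{bounds}
{\rm I)} If $T$ is alternating and $|T(i)|\le A$, then $\Sigma(T)\le C$ and $|T'(x)|\le e^{C\jb x^2}$ on $\R$, where $C$ depends only on $A$ and the norm.

\noindent{\rm II)} If $(B_m)$ holds for some $m\ge2/r$, then $|T(i)|$ is bounded over all alternating $T$.
\end{lemma}

\begin{proof}
Let $b=1/(2\|\jb x^2\|)$. Each gap of an alternating $T$ contains a point $\l_k$ with $|T(\l_k)|\ge b\jb{\l_k}^2$, since otherwise $\|T\chi_\Delta\|\le1/2$. For these points put $H=\sum1/|G'(\l_k)|$. Partial fractions give $1/|G(iy)|\le H/y$ and $|(1/G)'(i)|\le H$. By \eqref{inter}, $|T(iy)|\ge byH|G(iy)|$. Together with \eqref{logder} this yields
\begin{equation}\label{two}
|T(i/2)|\ge b/4,\qquad |T'(i)/T(i)|\le1+H|G(i)|\le1+|T(i)|/b .
\end{equation}

I) The second inequality bounds $\Sigma(T)$. Apply $|1+w|\le\exp(\Re w+|w|^2/2)$ to the factors of $T(z)/T(i)=\prod\big(1+\frac{z-i}{i-t}\big)$. We obtain
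$$|T(z)|\le A\exp\big(|z-i|\,|T'(i)/T(i)|+|z-i|^2\Sigma(T)/2\big),$$
and Cauchy's estimate bounds $T'$.

II) We have $\|T\chi_\Delta\|_m^r\le\jb{\dist(0,\Delta)}^{-2}$, so $\|T\|_m^r\le1+2\Sigma(T)$ by \eqref{count}. On the other hand,
$$|T(i)/T(i/2)|^2=\prod\big(1-\tfrac34\jb t^{-2}\big)^{-1}\ge e^{3\Sigma(T)/4}.$$
By \eqref{two} and $(B_m)$,
$$\tfrac b4\,e^{3\Sigma(T)/8}\le|T(i)|\le C(1+2\Sigma(T))^{1/r}.$$
This bounds $\Sigma(T)$, and then $|T(i)|$.
\end{proof}

\subsection{From alternation to windows}\label{discr}
Fix $s\ge1$ and put $M=(s+4)/r$. For a point $x$ of a gap $\Delta$ let $d(x)=\min(1,\dist(x,\partial\Delta))$. Let $J(x)$ be the closed interval with center $x$ and radius $d(x)/(6\jb x^s)$.

\begin{lemma}\label{select}
Let $T\in C^1(\R)$ be real, with $|T'(x)|\le e^{A\jb x^2}$. Let $\Delta\neq\R$ be a gap with $T\chi_\Delta\in\CC$ and $\|T\chi_\Delta\|\ge1$. Then there is $\l\in\Delta$ with
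\begin{equation}\label{sel}
|T(\l)|\,\kappa(J(\l))\ge\e\jb\l^{-M},
\end{equation}
where $\e>0$ depends only on $A$, $s$ and the norm.
\end{lemma}

\begin{proof}
Let $\eta^r\|1\|^r=1/2$. By the bound on $T'$, there is $K\ge1$, depending only on $A$ and $\eta$, such that $|T(x)|\le\eta$ whenever $l\in\Z$, $x\in\Delta\cap[l,l+1]$ and $d(x)\le2^{-K\jb l^2}$. The rest of $\Delta$ is covered by the sets
$$\{x\in\Delta\cap[l,l+1]:\ 2^{-j-1}\le d(x)\le2^{-j}\},\qquad l\in\Z,\quad 0\le j\le K\jb l^2 .$$
Each of them is a union of at most two closed intervals of length at most $2^{-j}$. Cut it into $O(\jb l^s)$ closed intervals $E$ so short that $E\subset J(x)$ for all $x\in E$.

If \eqref{sel} fails throughout $\Delta$, then $\kappa(E)\max_E|T|\le C\e\jb l^{-M}$ for each such $E$. By \eqref{K3},
$$1\le\tfrac12+CK\e^r\sum_l\jb l^{2+s-Mr}=\tfrac12+CK\e^r\sum_l\jb l^{-2}.$$
This is false for small $\e$.
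\end{proof}

\begin{proposition}\label{key}
Suppose that there are alternating polynomials of arbitrarily large degree with $|T(i)|\le A$. Then some admissible $\L$ satisfies
$$e^{p_n}\le C\jb{\l_n}^{M+4}\kappa(I_n^s).$$
\end{proposition}

\begin{proof}
Take such a $T$, of degree $n$. By Lemmas \ref{bounds} and \ref{select}, each gap contains a node $\l_k$ satisfying \eqref{sel}, with $\e$ independent of $T$. Let $G=\prod(z-\l_k)$, and let $\nu_T$ have mass $|G(i)|/G'(\l_k)$ at $\l_k$. Then $\nu_T$ annihilates polynomials of degree less than $n$, and $|\hat\nu_T(i)|=1$. By \eqref{inter} with $y=1$ and \eqref{sel},
\begin{equation}\label{mass}
|\nu_T(\{\l_k\})|\le\frac{A\jb{\l_k}^2}{|T(\l_k)|}\le C\jb{\l_k}^{M+2}\kappa(J(\l_k)).
\end{equation}
By \eqref{count}, $\sum\jb{\l_k}^{-2}\le C$. Hence \eqref{K2} gives $\int\jb x^Nd|\nu_T|\le C_N$ for all $N$. These constants do not depend on $T$.

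Since $\kappa\le\|1\|$, \eqref{sel} bounds $|T(\l_k)|$ from below when $\l_k$ lies in a fixed compact set. The bound on $T'$ then bounds $d(\l_k)$ from below. So the nodes are locally separated, uniformly in $T$.

Along a subsequence with $n\to\infty$, the node sets therefore converge locally, without merging of points, to a discrete set $Z$ with $\sum_Z\jb z^{-2}<\infty$. We may assume that the $\nu_T$ converge weakly to a measure $\nu$ on $Z$. By the moment bounds, $\nu$ annihilates all polynomials and $|\hat\nu(i)|=1$. In particular, $Z$ is infinite.

Let $I(z)$ be the window of $Z$ at $z$, with exponent $s$, and let $\l_k\to z$. The number $d(\l_k)$ is at most the distance from $\l_k$ to any other node. Hence eventually $J(\l_k)\subset I(z)$, and \eqref{mass} gives
$$|\nu(\{z\})|\le C\jb z^{M+2}\kappa(I(z)).$$
Define
$$W(z)=\frac{C_0}{\jb z^{M+4}\kappa(I(z))}\quad(z\in Z),\qquad W=\infty\ \text{ elsewhere}.$$
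By \eqref{K2}, $W$ is a weight if $C_0$ is large. Moreover $\int W\,d|\nu|\le C\sum_Z\jb z^{-2}<\infty$, so polynomials are not dense in $C_W$. Theorem \ref{unif} gives an admissible $\L\subset Z$ with $W(\l_n)e^{p_n}\le C$. Finally, $I(\l_n)\subset I_n^s$.
\end{proof}

The power $M+4$ depends only on $r$ and $s$. This allows us to remove it.

\begin{corollary}\label{allN}
If $(B_m)$ holds for all $m$, then for every $s\ge1$ and every $N$ some admissible $\L$ satisfies $e^{p_n}\le C\jb{\l_n}^{-N}\kappa(I_n^s)$.
\end{corollary}

\begin{proof}
Take an integer $m\ge M+4+N$. Apply Lemma \ref{exist}, part II of Lemma \ref{bounds} and Proposition \ref{key} to the norm $\|\cdot\|_m$. The size of $I_n^s$ in that norm is at most $C\jb{\l_n}^{-m}\kappa(I_n^s)$.
\end{proof}

\subsection{Main proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is Lemma \ref{suff}. Suppose that polynomials are not dense, so that $S$ is infinite. If they are dense for some $\|\cdot\|_m$, take the least such $m$. Then $m\ge1$, and Lemma \ref{index} gives \eqref{cond} because $\|f\|_{m-1}\le\|f\|$.

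Otherwise $(B_m)$ holds for all $m$, by Lemma \ref{Merg}. Then Corollary \ref{allN} with $N=2$ and Lemma \ref{suff} give \eqref{cond}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Lp}]
Put $p=\infty$ in the case of $C_W$. Let $q$ be the conjugate exponent, with $q=\infty$ for $p\le1$. Since the windows are disjoint, the sequence $\kappa(I_n^s)\min_{I_n^s}|f|$ has $\ell^p$-norm at most $\|f\|$. Hence \eqref{cond} holds if $\{e^{p_n}/\kappa(I_n^s)\}\in\ell^q$.

Conversely, test \eqref{cond} on finite sums $\sum b_ng_n$. Here $b_n\ge0$, and the $g_n\ge\chi_{I_n^s}$ have disjoint supports and norms arbitrarily close to $\kappa(I_n^s)$. This gives $\sum b_ne^{p_n}\le C\|\{b_n\kappa(I_n^s)\}\|_{\ell^p}$, which is the same $\ell^q$ condition. It is the condition stated in each of I--III.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg}]
If (a) holds, then $(B_m)$ holds for all $m$, by Lemmas \ref{Merg} and \ref{index}. Corollary \ref{allN} and Lemma \ref{bounds} give the strong forms of (b) and (d). By Proposition \ref{key}, the weak form of (d) implies the weak form of (b). The latter implies (a), by Lemmas \ref{suff} and \ref{index}.

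(c)$\Rightarrow$(b). Use Lemma \ref{select} with $s=1$ to choose a point $\l_k$ in each bounded gap of $F$. The sequence $\L$ interlaces the zeros of $F$, and $x/\jb x^2$ has bounded variation, so $\L$ is admissible. Also $J(\l_k)\subset I_k$.

Apply \eqref{inter} with $y=1$ to $T=\prod(z-t)$, the product over the zeros of $F$ in $(-R,R)$. As nodes take the $\l_k$ in the bounded gaps of $T$ and two points $\pm v$. Keep one term of the sum, let $v\to\infty$, and then let $R\to\infty$. By \eqref{prod},
$$e^{p_k}|F(\l_k)|\le|F(i)|\jb{\l_k}^2 .$$
Together with \eqref{sel}, this is (b).

(a)$\Rightarrow$(c). By Corollary \ref{allN}, there is an admissible $\L$ with $e^{p_n}\le C\jb{\l_n}^{-2}\kappa(I_n^3)$. Each $I_n^3$ has positive size, so it contains a point $x_n\in S$. Let $G$ be a real function of zero type with simple zeros at the $x_n$ and no others, and with $|G(i)|=1$. Put
$$F(z)=G(z)\sum_k\frac{\jb{\l_k}^{-2}}{z-x_k}.$$
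This is an entire function of zero type. It has one simple zero between any two consecutive $x_k$, and no other zeros. Thus each bounded gap $\Delta$ contains exactly one $x_n$, and $\|F\chi_\Delta\|>0$ because $x_n\in S$.

For $x\in I_n^3$ and $k\ne n$ we have $|x-x_n|/|x-x_k|\le2\jb{\l_n}^{-3}$. Hence
$$F(x)=\frac{G(x)}{x-x_n}\Big(\jb{\l_n}^{-2}+O(\jb{\l_n}^{-3})\Big).$$
Lemma \ref{move}, applied to $\{x_k\}$ with $x_n$ replaced by $x$, shows that $|G(x)/(x-x_n)|\ge ce^{-p_n}$. So for all but finitely many $n$ we have $|F|\ge ce^{-p_n}\jb{\l_n}^{-2}$ on $I_n^3$. For these $n$, $I_n^3\subset\Delta$, and \eqref{K1} gives $\|F\chi_\Delta\|\ge c'>0$. A multiple of $F$ satisfies (c).
\end{proof}

\section{\bf Examples and corollaries}\label{examples}

\subsection{The moment problem and related spaces}
By a theorem of M.~Riesz \cite{Ak}, $\mu$ is determined by its moments if and only if polynomials are dense in $L^2((1+x^2)\mu)$. Corollary \ref{Lp} gives the following.

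\begin{corollary}
A positive measure $\mu$ with finite moments is indeterminate if and only if some admissible $\L$ satisfies
$$\sum\frac{e^{2p_n}}{(1+\l_n^2)\,\mu(I_n)}<\infty .$$
\end{corollary}

If $\sum_{t\in\supp\mu}\jb t^{-a}<\infty$, the proof of Theorem \ref{main} returns the point mass criterion of \cite{BS1}. Lemma \ref{index} gives it directly. In the case of Corollary \ref{allN}, the heaviest atom of $I_n$ has mass at least $c\jb{\l_n}^{-a}\mu(I_n)$, and Lemma \ref{move} lets us move $\l_n$ to that atom.

By Theorem \ref{nondeg}(b), density for a non-degenerate norm depends only on the sizes of intervals, and only up to powers of $\jb x$. For example, if $\supp\mu$ is not discrete, polynomials are dense in the Lorentz space $L^{p,u}(\mu)$, $0<u<\infty$, exactly when they are dense in $L^p(\mu)$.

\subsection{One weight in place of all weights}
The reduction in \cite{Ba1} uses all weights in $L^p(\mu)$. It turns out that one weight, sampled from $\mu$, is enough.

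\begin{corollary}
Let $0<p<\infty$, and let $\mu$ be a probability measure with finite moments and non-discrete support. Let $X_1,X_2,\dots$ be independent with law $\mu$, and put $W(x)=\inf\{k^{1/p}:X_k=x\}$, where $\inf\emptyset=\infty$. Almost surely $W$ is a weight, and polynomials are dense in $C_W$ if and only if they are dense in $L^p(\mu)$.
\end{corollary}

\begin{proof}
For $f\in\CC$ and $\e>0$,
$$\mathbb P(\|f\|_W>\e)\le\sum_{k\ge1}\mu(|f|^p>k\e^p)\le\e^{-p}\int|f|^pd\mu .$$
Taking $f=\jb x^n$, we see that $W$ almost surely grows faster than every power. Its sublevel sets are finite, so it is a weight.

Suppose that polynomials are dense in $L^p(\mu)$. Fix a countable, uniformly dense set of compactly supported functions. For each $f$ in it choose $P_j$ with $\sum_j\int|f-P_j|^pd\mu<\infty$. By the Borel--Cantelli lemma, $\|f-P_j\|_W\to0$ almost surely.

If they are not dense, Theorem \ref{nondeg} gives $\L$ with $e^{p_n}\le C\jb{\l_n}^{-2-2/p}\mu(I_n)^{1/p}$. The first index $k_n$ with $X_{k_n}\in I_n$ has mean $1/\mu(I_n)$. So $\sum k_n\mu(I_n)\jb{\l_n}^{-2}<\infty$ almost surely. Then $e^{p_n}k_n^{1/p}=O(\jb{\l_n}^{-2})$, and part III of Corollary \ref{Lp} applies.
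\end{proof}

\subsection{Windows cannot be wider}\label{sharpness}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $s<\alpha<\rho<1$. We construct a function $D$ that changes rapidly inside some long gaps, and then place atoms off the centers of windows lying in these gaps.

\emph{Step 1: an indeterminate measure with gaps.} At the zeros $t$ of $B(z)=\prod_{n\ge1}(1-z^2n^{-2/\rho})$ one has $\log|B'(t)|\sim\pi\cot(\pi\rho/2)|t|^\rho$. This follows from Hardy's asymptotics, recalled in \cite[\S2]{BS2}. Let $U_j=(2^j,(1+\e)2^j)$, $j\ge1$, and let $B_1$ be the product with the zeros in $\pm\bigcup U_j$ omitted.

The number of omitted zeros in $[-t,t]$ is at most $C_\rho\e t^\rho+O(\log t)$. So $\log|B/B_1|\le C'_\rho\e|x|^\rho+O(\log^2|x|)$ on $\R$. Fix $\e\in(0,1)$ so small that $|B_1'(t)|\ge ce^{c|t|^\rho}$ at the zeros of $B_1$.

Let $\mu_0$ have mass $1/|B_1'(t)|$ at each of these zeros. By \eqref{Lagr}, the measure with masses $1/B_1'(t)$ annihilates polynomials. Adding it to $\mu_0$ gives another positive measure with the same moments. Thus $\mu_0$ is indeterminate, $\mu_0(U_j)=0$, and $\int e^{c|x|^\rho}d\mu_0<\infty$ for some $c>0$.

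\emph{Step 2: the function $D$.} Let $\phi_k$ be the orthonormal polynomials of $\mu_0$ and let $K_n(z)=\sum_{k\le n}\phi_k(0)\phi_k(z)$. We use the following classical facts on indeterminate problems \cite{Ak,BS1}. The $K_n$ are bounded in $L^2(\mu_0)$. The polynomials $D_n=zK_n$ converge locally uniformly to a real function $D$ of zero exponential type, whose zeros are real and simple. On its infinite zero set $Z$ there is a measure with masses $m_t>0$ that has the same moments as $\mu_0$, and
\begin{equation}\label{Ham}
\sum_{t\in Z}\frac1{m_t\jb t^2D'(t)^2}<\infty .
\end{equation}

We have $m_t\le\inf_kt^{-2k}\int x^{2k}d\mu_0\le Ce^{-c|t|^\rho}$. So $|D'(t)|\ge ce^{c|t|^\rho}$ on $Z$, and $D$ has order at least $\rho$. In view of \eqref{prod},
\begin{equation}\label{many}
\#(Z\cap[-2^j,2^j])\ge2^{j\alpha}\quad\text{for infinitely many }j .
\end{equation}

The polynomial $D_n$ is orthogonal to all polynomials of degree less than $n$. If it had two zeros $a,b\in U_j$, the positive integral $\int D_n^2(x-a)^{-1}(x-b)^{-1}d\mu_0$ would have to vanish. Hence $D$ has at most one zero in each $U_j$.

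By \eqref{Ham}, \eqref{Lagr} and the Cauchy--Schwarz inequality, a polynomial $P$ of norm at most $1$ in $L^2(\mu_0)$ satisfies
\begin{equation}\label{maj}
|P(t)|\le C\jb t|D'(t)|\ \ (t\in Z),\qquad |P(x)|\le C\jb x|D(x)|\ \ (x\in\R,\ \dist(x,Z)\ge1).
\end{equation}

\emph{Step 3: the displaced points.} Take a large $j$ as in \eqref{many}, and an open half $V$ of $U_j$ that is free of zeros. On $V$,
$$(\log|D|)''=-\sum_{t\in Z}(x-t)^{-2}\le-c2^{j(\alpha-2)}.$$
Cut $V$ into five equal parts. The decreasing function $(\log|D|)'$ drops by at least $c2^{j(\alpha-1)}$ across the middle part. So on the second or the fourth part it has constant sign and modulus at least $c2^{j(\alpha-1)}$, with a smaller $c$. Let $R$ be the midpoint of that part. Let $R'$ lie at distance $|V|/(20\jb R^s)$ from $R$, in the direction in which $|D|$ decreases. Then
\begin{equation}\label{drop}
|D(R')|\le|D(R)|\exp(-cR^{\alpha-s}).
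\end{equation}

Choose such pairs $R_l,R_l'$ with $R_1$ large and $R_{l+1}\ge R_l^2$, and put $H(z)=\prod(1-z/R_l)$. Since $|1-t/R_l|\ge c$ on $Z$, $|H|$ grows faster than every power along $Z$. Also $|H'(R_l)|\asymp R_l^{-1}\prod_{k<l}R_l/R_k$.

The zero set $\L=Z\cup\{R_l\}$ of $DH$ is admissible. Its window at $R_l$, with exponent $s$, contains $R_l'$, because $\dist(R,Z)\ge0.3|V|$. On $Z'=Z\cup\{R_l'\}$ define
$$w(t)=\frac1{|D'(t)H(t)|}\ \ (t\in Z),\qquad w(R_l')=\frac1{|D(R_l)H'(R_l)|}.$$
Let $\mu_1$ have mass $(\jb x^2w(x))^p$ at each $x\in Z'$. By \eqref{maj} with constant $P$, $w$ decays faster than every power, so $\mu_1$ has finite moments. By \eqref{prod},
$$e^{p_n}\mu_1(I_n^s)^{-1/p}\le C\jb{\l_n}^{-2},$$
and the right side is summable.

\emph{Step 4: density.} Put $H_L(z)=\prod_{l\le L}(1-z/R_l')$ and fix $N$. We estimate $\jb x^Nw|D_nH_L|$ on $Z'$, applying \eqref{maj} to $K_n$.

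On $Z$ it is at most $C\jb t^{N+2}|H_L(t)/H(t)|$, which tends to $0$ at infinity. Also $D_n\to0$ pointwise on $Z$. So for fixed $L$ the supremum over $Z$ tends to $0$ as $n\to\infty$.

At $R_l'$ it vanishes if $l\le L$. For $l>L$ we have $|H_L(R_l')|\le2^l\prod_{k<l}R_l/R_k\le CR_l^2|H'(R_l)|$. By \eqref{drop} the value at $R_l'$ is then at most $CR_l^{N+4}\exp(-cR_l^{\alpha-s})$. This is small for large $L$, uniformly in $n$.

On the other hand, $|D_n(i)H_L(i)|\ge|D_n(i)|\to|D(i)|>0$. Since $N$ is arbitrary and $\sum_{Z'}\jb x^{-2}<\infty$, property $(B_m)$ fails in $L^p(\mu_1)$ for every $m\in\Z$. By Lemma \ref{Merg}, polynomials are dense for all the corresponding norms $\|\cdot\|_m$.

Finally let $\mu=\mu_1+\chi_{[0,1]}dx$. The series in the statement still converges. If polynomials were not dense in $L^p(\mu)$, Theorem \ref{main} would give an admissible sequence with $e^{p_n}\le C\mu(I_n)^{1/p}$. Delete the finitely many points whose windows meet $[0,1]$. This multiplies $e^{p_n}$ by at most $C\jb{\l_n}^N$ for some $N$, and does not shrink the other windows. By Lemma \ref{suff}, polynomials would not be dense for the norm $\|\cdot\|_{-N-2}$ of $L^p(\mu_1)$, a contradiction.
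\end{proof}

The displacement in Step 3 may be reduced by any constant factor. So the theorem remains true when $1/3$ in the definition of the windows is replaced by a smaller constant.

\end{document}
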